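# Provable non-acceleration of the heavy-ball method under arbitrary schedules

Claude

*Autonomous unpublished manuscript*

**Abstract.** With a constant step-size and a constant momentum, the heavy-ball (HB) method does not accelerate on $L$-smooth $\mu$-strongly convex functions. We remove the assumption that the parameters are constant, and we determine the exponent of the best possible rate. Let $\kappa=\mu/L$ and $p_\star=\log_2(1+\sqrt2)$. For every $p>p_\star$ and all nonnegative sequences of step-sizes and momenta fixed in advance, the worst-case rate of HB is no better than $1-O(\kappa^{1/p})$. Gradient descent with the silver step-sizes already has rate $1-\Omega(\kappa^{1/p_\star})$, so momentum brings no polynomial gain.

On smooth convex functions we obtain the lower bound $T^{-p_\star-o(1)}$ after $T$ iterations. This lowers the best known exponent from $1.618\ldots$ to its optimal value $1.271\ldots$

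**Keywords.** Convex optimization · Heavy-ball method · Step-size schedules · Lower bounds

## 1 Introduction

We study the minimization of a smooth convex function $f:\mathbb R^d\to\mathbb R$ by Polyak's heavy-ball method [15], with parameters that may change at every iteration:

$$x_{t+1}=x_t-\gamma_t\nabla f(x_t)+\beta_t(x_t-x_{t-1}),\qquad x_{-1}=x_0. \tag{HB}$$

Gradient descent (GD) is the case $\beta_t=0$.

**Conditioning and its role.** Let $\kappa=\mu/L$ be the inverse condition number. A rate $1-\Theta(\sqrt\kappa)$ is called accelerated. HB attains it on quadratics, and Nesterov's method [13] attains it on all smooth strongly convex functions. Goujaud, Taylor and Dieuleveut [4] proved that on this larger class no constant pair $(\gamma,\beta)$ does better than $1-O(\kappa)$.

Their bound is false for time-varying parameters, since GD alone beats it with suitable step-sizes [1]. Their proof uses cycles and therefore needs stationarity. This leaves two questions: can some schedule make HB accelerate, and if not, does momentum improve at all on the best schedule for GD? We answer both negatively, the second at the level of exponents.

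### 1.1 Related works

**HB with constant parameters.** Lessard, Recht and Packard [9] found a function on which Polyak's tuning cycles, and [4] excluded acceleration for all tunings. Fotopoulos et al. [3] extended this to dimension one. Pasechnyuk-Vilensky and Takáč [14] developed rate certificates for general tunings. Hernanz [6] showed that the best constant tuning has rate $1-(8+o(1))\kappa$.

**Schedules for GD.** The silver step-sizes of Altschuler and Parrilo give the rate $1-\Omega(\kappa^{1/p_\star})$ on strongly convex functions [1] and $O(T^{-p_\star})$ on convex ones [2]. After lower bounds by Ma and Chen [11] and by Jung, Cho and Yun [8], Ye and Liu proved that these exponents are optimal for GD [10, 17]. Jeong and Hong [7] removed the remaining subpolynomial loss. None of these lower bounds allows momentum.

**Schedules for HB.** The closest result is due to Ma and Zhang [12]. For $\gamma_t\ge0$ and $\beta_t\in[0,1)$, they prove the lower bound $\Omega(T^{-(1+\sqrt5)/2}/\log T)$ on smooth convex functions. They leave open whether momentum can improve on the silver exponent. We know of no earlier bound specific to time-varying HB in the strongly convex case. Randomized schedules [5] form a different model, because there the function cannot depend on the realized parameters.

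**Ideas taken from earlier work.** Checkpoints come from [11], and chains of two-variable functions from [8]. The weights of Section 5 are the terminal gradient weights of [12]. Two devices come from [17]: decoupling a coordinate above a threshold, and bending the gradient before a checkpoint. Lemma 6.1 is a form of the checkpoint selection bounds of [8, 12, 17].

### 1.2 Contributions

Our main result, Theorem 3.1, is a lower bound for every horizon and every nonnegative schedule, including momenta larger than one. It determines the optimal exponent of HB on strongly convex functions (Corollary 3.2) and on convex functions (Corollary 3.3).

Section 2 sets up the hard functions and Section 3 states the results. Section 4 contains the main new ingredient: an instability of HB that requires no regularity of the schedule. Section 5 combines it with a bending construction that tolerates momentum. Section 6 proves the theorem. Technical proofs are in the appendices.

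### 1.3 Key concepts

**Definition 1.1.** $\mathcal F_{\mu,L}$ is the class of $\mu$-strongly convex functions with $L$-Lipschitz gradient, in any finite dimension. We write $x_\star$ for the minimizer.

**Definition 1.2 (Rate).** A *schedule* is a sequence $(\gamma_t,\beta_t)_t$ in $[0,\infty)^2$. It may depend on $\mu$, $L$ and the horizon, but not on $f$. The *rate* of an infinite schedule is

$$\limsup_{T\to\infty}\Big(\sup_{f\in\mathcal F_{\mu,L},\ x_0\neq x_\star}\frac{\|x_T-x_\star\|}{\|x_0-x_\star\|}\Big)^{1/T}.$$

We denote by $\rho^\star(\kappa)$ the infimum of the rates of all schedules.

**Notation.** We write $y_+=\max\{y,0\}$, and $|I|$ for the length of an interval $I$. Time derivatives are right derivatives.

## 2 Preliminary results on heavy-ball

### 2.1 Known behavior without momentum

**Proposition 2.1 (Altschuler and Parrilo [1]).** There is a schedule with $\beta_t=0$ and $O(\kappa^{-1/p_\star})$ iterations that halves $\|x_0-x_\star\|$ on every $f\in\mathcal F_{\mu,L}$.

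We use this only to show that our lower bound is tight.

### 2.2 Heavy-ball as a kicked particle

Rescale so that $L=3$, assume $\mu\le1$, and fix $T$. The ratio $\|x_T-x_\star\|/\|x_0-x_\star\|$ is continuous in the schedule, uniformly over $\mathcal F_{\mu,L}$. We may therefore assume that all $\gamma_t,\beta_t$ are positive. Set

$$\tau_0=0,\qquad \tau_{t+1}-\tau_t=\beta_1\cdots\beta_t,\qquad \nu=\sum_{t<T}\frac{\gamma_t}{\tau_{t+1}-\tau_t}\,\delta_{\tau_t}.$$

Let $x(\cdot)$ be the piecewise affine path with $x(\tau_t)=x_t$, constant before $\tau_0$ and affine after $\tau_{T-1}$. Then (HB) becomes

$$x''=-\nabla f(x)\,\nu. \tag{1}$$

Iterations are the *atoms* of $\nu$. Equation (1) is invariant under $(\tau,\nu)\mapsto(\tau/s,s\nu)$. A unit force acting after time $a$ produces at time $b$ the displacement

$$Q(a,b)=\int_{(a,b]}(b-s)\,d\nu(s).$$

### 2.3 Chains

**Definition 2.2.** A *link* is a convex function $\phi:\mathbb R^2\to\mathbb R$ with 1-Lipschitz gradient, nonincreasing in its second variable, and with $\nabla\phi(0)=0$. A *chain* is a function

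$$f(x)=\frac\mu2\|x\|^2+\sum_{i<d}\phi_i(x^{(i)},x^{(i+1)}),$$

where the $\phi_i$ are links. On a chain, HB is started at $x_0=(1,0,\dots,0)$.

Links of equal parity involve disjoint coordinates. Hence $f\in\mathcal F_{\mu,3}$, and $x_\star=0$.

We build chains link by link. Suppose the last coordinate $X$ is at most $\ell$ at all atoms up to time $\sigma$. Attaching a link $\phi(X,Y)$ with $\nabla\phi(X,0)=0$ for $X\le\ell$ then changes nothing up to time $\sigma$, and $Y=0$ until then.

**Definition 2.3 (Front).** A chain has a *front* at time $\sigma$, of *level* $\ell\ge0$ and *speed* $v>0$, if its last coordinate $X$ satisfies two conditions:

1. $X\le X(\sigma)=\ell$ up to time $\sigma$, and $X'(\sigma)=v$;
2. the last link does not depend on $X$ in the region $X\ge\ell$.

The *age* of the front is $A=\ell/v$.

**Lemma 2.4 (Flight).** Suppose a chain has a front at $\sigma$, and $\vartheta:=\mu(A+\sigma'-\sigma)\,\nu((\sigma,\sigma'])\le1/2$. Then it has a front at $\sigma'$ of speed at least $(1-\vartheta)v$ and age at most $2(A+\sigma'-\sigma)$.

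*Proof.* While $X\ge\ell$ we have $X''=-\mu X\nu$. Thus $X'\le v$ and $X\le v(A+\sigma'-\sigma)$. The speed loses at most $\vartheta v$, so $X$ keeps increasing. ∎

**Lemma 2.5 (Sealing).** Let $\phi(X,Y)$ be the last link and $F=-\partial_Y\phi$. Let $\ell\ge0$ satisfy $Y+F\le\ell$ at all atoms up to time $\sigma$. Then $\phi$ can be replaced by a link that does not depend on $Y$ for $Y\ge\ell$ and has the same gradients at those atoms.

*Proof.* Let $z_t$ range over the origin and the values of $(X,Y)$ at those atoms. Put $g_t=\nabla\phi(z_t)$ and $y_t=z_t-g_t$, and define

$$\phi_0(y)=\max_t\big\{\phi(z_t)-\tfrac12\|g_t\|^2+\langle g_t,y-y_t\rangle\big\}.$$

The standard inequality $\phi(z_s)\ge\phi(z_t)+\langle g_t,z_s-z_t\rangle+\frac12\|g_s-g_t\|^2$ (see [16]) gives $g_t\in\partial\phi_0(y_t)$.

The function $\phi_1(X,Y)=\max\{\phi_0(X,Y),\phi_0(X,\ell)\}$ is convex, nonincreasing in $Y$, and independent of $Y$ for $Y\ge\ell$. It dominates $\phi_0$ and equals it at each $y_t$, so $g_t\in\partial\phi_1(y_t)$. Its Moreau envelope is the required link. ∎

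Fronts are short-lived because of the force $-\mu X$, so we need a second kind of configuration. Fix a large $M$ with $\mu M\le1/300$. Let $b_k(a)$ be the time $b$ at which $Q(a,b)=kM$, or $+\infty$ if there is none. Let $\psi_G$ be a function with $\psi_G'(y)=\min\{G,y_+/2\}$.

**Definition 2.6 (Pushing).** A chain is *pushing* at time $a$ with *force* $G$ if its last link is $\psi_G(X-Y-\ell)$ with $\ell\ge GM$, if $X\le\ell$ at all atoms up to $a$, and if

$$X(\tau)\ge\ell+2G+G\,Q(a,\tau)\qquad\text{for }a\le\tau\le b_3(a). \tag{2}$$

By induction on the atoms in $(a,b_3(a)]$, the link then stays in its affine regime, and

$$Y''=(G-\mu Y)\nu,\qquad 0\le Y(\tau)\le G\,Q(a,\tau),\qquad \mu Y\le G/100. \tag{3}$$

If a further link exerts a downward force of at most $G/100$ on $Y$, the two inequalities in (3) persist. The earlier coordinates are then unaffected up to time $b_3(a)$.

## 3 Non-acceleration of heavy-ball for all schedules

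**Theorem 3.1.** For every $p>p_\star$ there exist $C,\kappa_0>0$ with the following property. If $\kappa\le\kappa_0$, then for every $T$ and every schedule there exist $f\in\mathcal F_{\mu,L}$ and $x_0\ne x_\star$ such that

$$\|x_T-x_\star\|\ \ge\ 10^{-8}\exp\big(-C\kappa^{1/p}\,T\big)\,\|x_0-x_\star\|.$$

*Sketch of proof.* We carry motion along a chain while time advances. A period that moves the particle by $M\asymp1/\mu$ under a unit force costs at most a constant factor. If such a period has fewer than about $M^{1/p}$ iterations, its steps are aggressive, and we cross it with no loss. The complete proof is in Section 6. ∎

**Corollary 3.2.** As $\kappa\to0$, $\ 1-\rho^\star(\kappa)=\kappa^{1/p_\star+o(1)}$, where $1/p_\star=0.7864\ldots$ In particular, no schedule makes HB accelerate on $\mathcal F_{\mu,L}$.

*Proof.* Theorem 3.1 gives $\rho^\star\ge1-C\kappa^{1/p}$ for each $p>p_\star$. Repeating the schedule of Proposition 2.1 gives $\rho^\star\le1-\Omega(\kappa^{1/p_\star})$. ∎

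**Corollary 3.3.** For every $p>p_\star$ there is $c>0$ such that, for every $T\ge1$ and every schedule, some $L$-smooth convex $f$ and some $x_0\neq x_\star$ satisfy

$$f(x_T)-f(x_\star)\ge cL\|x_0-x_\star\|^2\,T^{-p}.$$

*Proof.* Take $\kappa=\kappa_0T^{-p}$ and use $f(x_T)-f(x_\star)\ge\frac\mu2\|x_T-x_\star\|^2$. ∎

By [2], this fails for $p<p_\star$.

## 4 Amplification of a front

The following result is a time-varying counterpart of the instability behind the cycles of [4].

**Proposition 4.1.** For every $C\ge1$ there exist $\Lambda_C,\xi_C>0$ with the following property. Suppose that $(a,b)$ contains at most $m$ atoms, and a closed interval $I$ with

$$|I|\,\nu(I)\ge6,\qquad \operatorname{dist}(I,\{a,b\})\ge\sqrt{\Lambda_Cm}\;|I|.$$

Suppose also that there is a front at $a$ with $\mu(A+b-a)\,\nu((a,b])\le\xi_C$. Then the chain can be extended to have a front at $b$ of speed at least $Cv$ and age at most $4(b-a)$.

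*Sketch of proof.* The last coordinate collides with a fresh one, which takes over its speed, as in Newton's cradle. With quadratic links, the gains and losses of successive collisions telescope. A collision containing $k$ atoms samples its link at only $k$ points. Modifying the link between these points yields an extra factor $1+c/k$, and these factors accumulate. The complete proof is in Appendix A. ∎

## 5 Transfer between checkpoints

Fix a *horizon* $\tau_\star$ and a start $\bar\sigma<\tau_\star$. Put $w(\tau)=\tau_\star-\tau$ and $u=-\log w$. The *weight* of an interval is $h(I)=\int_Iw\,d\nu$. A front at $\sigma<\tau_\star$ has *amplitude* $D=v\,w(\sigma)$ and *relative level* $\alpha=\ell/D$.

Let $\delta\in(0,1/2)$ and $\varepsilon=\delta/40$, and let $k_0$ be an integer with $(1+\varepsilon)^{-k_0}\le\varepsilon$. Constants $\eta\le\varepsilon/8$ and $\Lambda\le\Lambda'$, depending only on $\delta$, are chosen in Appendix B.

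**Epochs.** Divide $(\bar\sigma,\tau_\star)$ into consecutive *cells* $(\cdot,\cdot]$ of $u$-length $\eta$.

- An *epoch* starts at the first unused cell of positive weight.
- It ends with its *gap*: the first later cell whose weight is at most $\varepsilon$ times the total weight of the earlier cells of the epoch.
- Its *core* consists of the last $k_0$ cells before the gap, or all of them if there are fewer.

Number the epochs $1,\dots,J$. Let $h_j$ be the weight of epoch $j$, and let the *cut* $\sigma_j$ be the $u$-midpoint of its gap. Inside an epoch, the cumulated weight grows by a factor at least $1+\varepsilon$ per cell before the gap. Therefore

$$\text{the cells more than } k \text{ places before the gap weigh at most }(1+\varepsilon)^{-k}h_j. \tag{4}$$

In particular, the core weighs at least $(1-2\varepsilon)h_j$.

We start at a time $\sigma_0\le\bar\sigma$ in one of two ways:

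- **(F)** there is a front at $\sigma_0$, and $\eta\le u(\bar\sigma)-u(\sigma_0)\le\varepsilon$;
- **(P)** the chain is pushing at $\sigma_0=\bar\sigma$ with force $G$, and $\tau_\star\le b_3(\bar\sigma)$.

Put $h_0=h((\sigma_0,\bar\sigma])$. Let $m_j\ge1$ count the atoms after $\sigma_0$ that lie in epoch $j$ or in the interval of $u$-length $\eta$ preceding it. Epoch $j$ is *heavy* if $h_j\ge\Lambda m_j$. Set $\hat h_j=h_j$ for heavy epochs and $\hat h_j=0$ otherwise, and define

$$S_{ij}=\Lambda'\sum_{i<k\le j}m_k+\sum_{i<k<j}\hat h_k+\delta\hat h_j. \tag{5}$$

**Proposition 5.1.** Let $K=20/\delta$. There is $\xi>0$, depending only on $\delta$, such that the following holds. Let $0\le i<j$ with $j$ heavy, and let $S\ge S_{ij}$. Assume one of the following:

(a) there is a front at $\sigma_i$ with amplitude $D$ and $\mu(1+\alpha)(h_i+S)\le\xi$, where (F) holds if $i=0$;

(b) $i=0$, (P) holds, $\mu S\le\xi$, and $D:=GS$.

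Then some chain has a front at $\sigma_j$ with amplitude $D'$ and relative level $\alpha'$ satisfying

$$D'\ge(1-\delta/2)\,D\,h_j/S,\qquad \alpha'\le KS/h_j.$$

*Sketch of proof.* If a heavy epoch comes soon after $\sigma_i$, Proposition 4.1 applies to it. Otherwise the initial momentum dies out before any significant weight arrives. We then use a link whose force turns toward the fresh coordinate with almost no loss of norm. The complete proof is in Appendix B. ∎

Thus heavy epochs act like long steps of GD, whatever the momenta are.

## 6 Choice of checkpoints and proof of the main result

### 6.1 Two inequalities on sequences

Let $h_1,\dots,h_J\ge0$, $h_{J+1}=0$ and $c_1,\dots,c_{J+1}>0$ be arbitrary. Generalizing (5), put

$$S_{ij}=\sum_{i<k\le j}c_k+\sum_{i<k<j}h_k+\delta h_j.$$

The *cost* of a set of checkpoints $0=j_0<j_1<\dots<j_r<j_{r+1}=J+1$, where $r\ge0$, is

$$\prod_{s=0}^rS_{j_sj_{s+1}}\Big/\prod_{s=1}^r(1-\delta)h_{j_s}.$$

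Let $\Pi_\delta$ be the least cost. The next two lemmas are proved in Appendix C.

**Lemma 6.1.** $\Pi_0^{1/p_\star}\le\sum_{k\le J+1}c_k^{1/p_\star}$.

**Lemma 6.2.** For every $p>p_\star$ there is $\delta\in(0,1/2)$ such that, for all such sequences,

$$\Pi_\delta^{1/p}\le 2\sum_{k\le J}c_k^{1/p}+c_{J+1}^{1/p}.$$

### 6.2 Periods with few iterations

It suffices to treat $p\in(p_\star,2]$. Take $\delta$ from Lemma 6.2, and set

$$K_*=200K,\qquad M=\xi_1/\mu,\qquad n=\lfloor\xi_2M^{1/p}\rfloor.$$

Here $\xi_1$, $\xi_2$ and then $\kappa_0$ are small enough in terms of $p$. In particular, $n\ge1$, $\Lambda'(n+1)\le M/4$ and $\mu M(K_*+1)\le1/300$.

A front at $\sigma$ is *ready for* $b\in(\sigma,\tau_T]$ if $Q(\sigma,b)\le M$, if $(\sigma,b)$ contains at most $n$ atoms, and if its relative level for the horizon $b$ is at most $K_*$.

**Proposition 6.3.** Let $\tau_\star=b_1(\bar\sigma)\le\tau_T$, and let $(\sigma_0,\tau_\star)$ contain at most $n$ atoms. Assume either (F) with $\alpha\le K_*$ and $h_0\le5M$, or (P). Then some chain has a front, beyond at least one more atom, that is ready for $\tau_\star$. Its amplitude is at least $D$ under (F), and at least $GM/1600$ under (P).

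*Proof.* Put $M_-=M/100$. Apply Lemma 6.2 to the weights $\hat h_k$, with $c_k=\Lambda'm_k$ and $c_{J+1}=M_-$. Under (P), add $M_-$ to $c_1$.

Since $\sum m_k\le2n$, a small $\xi_2$ gives $\Pi_\delta\le(1+\delta/2)M_-$ under (F), and $\Pi_\delta\le16M_-$ under (P). Since $\sum_{k\ge1} h_k=M$, the empty set of checkpoints has cost in $[M,2M]$. An optimal set is therefore nonempty, and it consists of heavy epochs.

Let $i<j<k$ be consecutive indices of an optimal set, boundary indices included. Deleting $j$ does not lower the cost, so

$$S_{ij}S_{jk}/h_j\le S_{ik}\le2M.$$

We apply Proposition 5.1 from each checkpoint to the next. At $\sigma_j$ it gives $\alpha\le KS_{ij}/h_j$, hence $\alpha h_j\le2KM$ and $\alpha S_{jk}\le2KM$. For small $\xi_1$, its hypothesis thus holds at the start and at every checkpoint. At the last checkpoint $S_{jk}\ge M_-$, so $\alpha\le K_*$ and the front is ready for $\tau_\star$.

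The amplitude has been multiplied by at least

$$\frac{1-\delta/2}{1-\delta}\cdot\frac{M_-}{\Pi_\delta}\ge(1+\delta/2)\frac{M_-}{\Pi_\delta}.$$

Under (P), the initial amplitude is $GS_{0j_1}\ge GM_-$. Both claims follow. ∎

### 6.3 Periods with many iterations

The following lemma is proved in Appendix C.

**Lemma 6.4.**

(a) Some chain is pushing at time $-1$ with force $1/(100M)$.

(b) Suppose a chain is pushing at $a$ with force $G$, and $b_3(a)<\infty$. Then some chain is pushing at a time $a'\in(b_1(a),b_2(a))$ with force $Ge^{-k/n}/100$, where $k$ is the number of atoms in $(b_1(a),a')$.

(c) Suppose a front at $\sigma$ is ready for $b$, with amplitude $D$. Then some chain is pushing at a time in $[(\sigma+b)/2,b)$ with force $D/(100M)$.

*Proof of Theorem 3.1.* Start from Lemma 6.4(a) and apply the following rules.

*When the chain is pushing at $a$:*

1. If $b_3(a)\ge\tau_T$, stop. By (2), $\|x_T\|\ge\ell\ge GM$.
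2. Otherwise, if this state was just produced by rule 5, or if $(a,b_1(a))$ contains more than $n$ atoms, apply Lemma 6.4(b).
3. Otherwise, apply Proposition 6.3 with (P).

*When there is a front at $\sigma$ ready for $b$,* put $w=b-\sigma$, $\bar\sigma=\sigma+\varepsilon w/2$ and $b'=b_1(\bar\sigma)\ge b$.

4. Suppose that $b'\le\tau_T$ and that $(\sigma,b')$ contains at most $n$ atoms.
   - If $b'-\sigma>4w$, apply Lemma 2.4 up to $\bar\sigma$. The speed is at least halved and the remaining time at least tripled. The new front is ready for $b'$ and has a larger amplitude.
   - If $b'-\sigma\le4w$, then for the horizon $b'$ we have $\varepsilon/8\le u(\bar\sigma)-u(\sigma)\le\varepsilon$ and $h_0\le5M$. Changing the horizon has not decreased $D$ or increased $\alpha$. Apply Proposition 6.3 with (F).
5. Otherwise, apply Lemma 6.4(c).

The process terminates. Indeed, each use of rule 2 or of Proposition 6.3 passes an atom, and the first case of rule 4 triples $w\le\tau_T+1$.

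Each use of rule 2 can be charged more than $n$ atoms. If it follows rule 5, then $b'\le b_1(a)<\tau_T$, so $(\sigma,b')$ contains more than $n$ atoms. Otherwise $(a,b_1(a))$ does. These intervals are disjoint for different uses. Rule 2 is therefore used at most $T/n$ times, and the corresponding numbers $k$ sum to at most $T$.

Rule 4 never decreases the amplitude. Before, between and after the uses of rule 2, rules 3 and 5 occur at most once each, and together they divide $G$ by at most $1.6\cdot10^5$. Hence, at the end,

$$\|x_T\|\ge GM\ge(1.6\cdot10^7)^{-1-T/n}e^{-T/n}\ge6\cdot10^{-8}\,e^{-18T/n}.$$

Finally, $\|x_0-x_\star\|=1$ and $1/n=O(\kappa^{1/p})$. The factor 6 leaves room for the approximation by positive schedules made in Section 2.2. ∎

## 7 Concluding remarks

Time-varying parameters do not make HB accelerate. Up to subpolynomial factors, the best HB schedule needs as many iterations as the best GD schedule, on convex and on strongly convex functions.

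**Future work and open questions.** Three points are not settled here.

- We do not reach the endpoint $p=p_\star$, which is known for GD [7]. Our constants diverge as $p\downarrow p_\star$, so a subpolynomial gain from momentum is not excluded.
- Our proof needs $\gamma_t,\beta_t\ge0$. It does not cover signed schedules.
- The dimension of our functions grows with $T$. The best rate of a schedule in a fixed dimension remains to be found.

## Appendix A. Auxiliary proofs from Section 4

A *wall* is a nondecreasing 1-Lipschitz function $g$ that vanishes on $(-\infty,0]$. A *collision* on $[a,b]$ is a solution of $x''=-g(x)\nu$, for some wall $g$, that vanishes at $a$ and $b$ and is positive in between. Its *restitution* is $E=-x'(b)/x'(a)$. Rescaling the wall lets us prescribe $x'(a)$.

**Lemma A.1.** Consider a collision on $[a,\bar b]$ with $E\ge1$. Let $b>\bar b$ and $K_2\geq 1$ satisfy $(b-a)\nu((a,b])\le K_2$ and $b-a\le K_2(b-\bar b)$. Put $K_3=2K_2e^{K_2}$. Suppose there is a front at $a$ with

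$$\vartheta:=\mu(A+b-a)\,\nu((a,b])\le1/(2K_3).$$

Then some chain has a front at a time in $(a,b]$, of speed at least $(1-K_3\vartheta)\sqrt E\,v$ and age at most $b-a$.

*Proof.* Scale the collision $x$ so that $x'(a)=v$, and continue it affinely after $\bar b$. Attach the link $\frac12\int_0^{X-Y-\ell}g$. Put $N=X-Y-\ell$ and $Z=X+Y-\ell$. While $X\ge\ell$,

$$N''=-\big(g(N)+\mu(N+\ell)\big)\nu,\qquad Z''=-\mu(Z+\ell)\nu.$$

As in Lemma 2.4, $(1-\vartheta)v\le Z'\le v$. Let $b'$ be the first return of $N$ to zero, or $b$ if there is none. On $[a,b']$ we have $X-\ell=(Z+N)/2\ge0$, so both equations hold there.

Let $\tilde N$ equal $N$ up to $b'$ and be affine afterwards. It solves the equation of $x$, perturbed by a force of total impulse at most $\vartheta v$. Gronwall's lemma gives $|\tilde N'-x'|\le e^{K_2}\vartheta v$ on $[a,b]$. Hence $\tilde N(b)<0$, so $b'<b$ and $-N'(b')\ge(E-e^{K_2}\vartheta)v$. It follows that

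$$Y'(b')=\tfrac12\big(Z'(b')-N'(b')\big)\ge\Big(\frac{1+E}2-e^{K_2}\vartheta\Big)v\ge(1-K_3\vartheta)\sqrt E\,v.$$

Up to time $b'$, the force $F=g(N)/2$ satisfies $Y+F\le Z/2\le Y(b')$. Seal the link at level $Y(b')\le v(b-a)/2$. ∎

Put $\omega=\nu/2$. The wall $x_+/2$ corresponds to the linear equation

$$x''=-x\,\omega. \tag{6}$$

Let $\Gamma(\cdot,s)$ be the solution of (6) with value $0$ and slope $1$ at $s$. Then $\Gamma(t,s)=-\Gamma(s,t)$.

Let $a(b)$ be the last zero of $\Gamma(b,\cdot)$ before $b$, and let $E(b)$ be the restitution of this collision. At $(b,a(b))$, the two partial derivatives of $\Gamma$ are $-E(b)$ and $1/E(b)$. Thus

$$a'(b)=E(b)^2. \tag{7}$$

Let $d_0=1/768$. In a region where intervals of length at most one have $\omega$-mass at most $48$, integrating (6) gives

$$\partial_t\Gamma(t,s),\ -\partial_s\Gamma(t,s)\in[3/4,1]\qquad\text{for }0\le t-s\le4d_0. \tag{8}$$

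In particular, consecutive zeros of a solution are more than $4d_0$ apart.

**Lemma A.2.** For every $K_1\ge1$ there is $c>0$ with the following property. Let $t_-<t_0<t_+$ be consecutive zeros of a solution of (6), with spacings at most $K_1$. Assume the above mass bound on $[t_-,t_+]$, and let $m$ be the number of atoms in $(t_-,t_+)$. Then some collision inside $[t_-,t_+]$ satisfies

$$E^2\ge\Big(1+\frac cm\Big)\frac{t_0-t_-}{t_+-t_0}.$$

*Proof.* By Sturm separation, $a(\cdot)$ maps $[t_0,t_+]$ onto $[t_-,t_0]$. So (7) gives $\int_{t_0}^{t_+}E^2=t_0-t_-$. Gronwall's lemma gives $E(b)\ge c_1(K_1)>0$. We improve the collisions for a positive fraction of the exit times $b$.

*A cluster of atoms.* The solution $x=\Gamma(\cdot,t_0)$ satisfies $x\le t_+-t_0$ and $t_+-t_0=\int_{t_0}^{t_+}(t_+-s)x\,d\omega$. Hence $\int_{t_0}^{t_+}(t_+-s)\,d\omega\ge1$. The final stretch of length $4d_0$ contributes at most $1/4$ to this integral. So there is $s_0\in[t_0,t_+-4d_0]$ such that $I_0=[s_0,s_0+d_0]$ has $\omega(I_0)\ge c_2(K_1)>0$.

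Put $s_-=s_0-d_0$ and $B=[s_0+2d_0,s_0+3d_0]$. For $b\in B$, (8) gives $a(b)<s_-$.

*A modified wall.* For $b\in B$, write $x_b=\Gamma(b,\cdot)$. Let $\chi_b$ be the distance to the set

$$(-\infty,0]\ \cup\ [x_b(s_-),\infty)\ \cup\ \{x_b(s): s\text{ an atom in }(a(b),s_-]\}.$$

Then $(x_++\chi_b(x))/2$ is a wall. Let $\tilde x$ solve $\tilde x''=-(\tilde x+\chi_b(\tilde x))\omega$ with the same data as $x_b$ at $a(b)$. It equals $x_b$ up to $s_-$. On $[s_-,b]$,

$$\tilde x(\tau)=x_b(\tau)-\int_{(s_-,\tau]}\Gamma(\tau,s)\,\chi_b(\tilde x(s))\,d\omega(s).$$

Put $\Sigma=\int_{(s_-,b]}\chi_b(\tilde x)\,d\omega$. By (8), $\tilde x$ is decreasing on $[s_-,b]$, vanishes there, and satisfies $-\tilde x'(b)\ge1+\frac34\Sigma$. After its zero it is convex, so its exit speed is at least $1+\frac34\Sigma$.

Moreover $|\tilde x-x_b|\le4d_0\Sigma$, which gives $\Sigma\ge\int_{I_0}\chi_b(x_b)\,d\omega-\Sigma/4$. The restitution $\tilde E(b)$ of the modified collision therefore satisfies

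$$\tilde E(b)^2\ge E(b)^2\Big(1+\int_{I_0}\chi_b(x_b)\,d\omega\Big). \tag{9}$$

*Averaging over the exit time.* Fix $t\in I_0$ and put $\theta=d_0/(96m)$. By (8), $x_b(t)\in[3d_0/4,3d_0]$ and $x_b(s_-)-x_b(t)\ge3d_0/4$. For an atom $s\in(t_-,s_-]$, define

$$B_s=\{b\in B:\ a(b)<s,\ |\Gamma(b,s)-\Gamma(b,t)|\le\theta\}.$$

Suppose $b\in B_s$. Then $\Gamma(\cdot,s)$ is concave on $[s,b]$, so

$$\Gamma(t,s)\ge\min\{\Gamma(s+d_0,s),\Gamma(b,s)\}\ge d_0/2.$$

By constancy of the Wronskian, $q(b)=\Gamma(b,s)/\Gamma(b,t)$ satisfies

$$q'(b)=-\Gamma(t,s)/\Gamma(b,t)^2\le-1/(18d_0)\qquad\text{on }B.$$

Since $|q-1|\le4\theta/(3d_0)$ on $B_s$, this set has measure at most $48\theta$.

The union of the sets $B_s$ thus covers at most half of $B$. On the rest, $\chi_b(x_b(t))\ge\theta$. Put $\tilde E=E$ outside $B$ and integrate (9):

$$\int_{t_0}^{t_+}\tilde E^2\ge t_0-t_-+c_1^2c_2\,\theta d_0/2.$$

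As $t_0-t_-\le K_1$, some exit time gives the claim. ∎

*Proof of Proposition 4.1.* Among closed intervals $I\subset(a,b)$ with $|I|\nu(I)\ge6$, choose one maximizing $r=\operatorname{dist}(I,\{a,b\})/|I|$. Then $r\ge\sqrt{\Lambda_Cm}$. Rescale and translate time so that $I=[-2,-1]$.

By maximality, every interval of length $1/4$ in $[-r/2,1]$ has $\nu$-mass below $24$. So the mass bound used in (8) holds on $[-r/2,1]$.

The solution $x=\Gamma(0,\cdot)$ has a zero in $[-3,0)$. Otherwise it would be positive and concave there, and $x'/x$ would be at most $1$ just before $-2$ and at least $-1$ just after $-1$. But $x'/x$ drops by at least $\omega(I)\ge3$ across $I$.

Let $0=t_0>t_1>\cdots$ be the zeros of $x$, and $l_j=t_{j-1}-t_j$, so that $l_1\le3$. Put $K_1=3(2C)^{12}$ and $k_1=\lfloor r/(2K_1)\rfloor-1$. We find collisions in the intervals $[t_{j+1},t_{j-1}]$ whose restitutions satisfy

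$$\prod_jE_j^2\ge(2C)^{12}. \tag{10}$$

*Case 1: $l_j\le K_1$ for all $j\le k_1$.* Apply Lemma A.2 for $j=1,\dots,k_1-1$. The atom counts $\tilde m_j$ sum to at most $2m$, so $\sum1/\tilde m_j\ge(k_1-1)^2/(2m)$. Also,

$$\prod_jE_j^2\ge\frac{l_{k_1}}{l_1}\prod_j\Big(1+\frac c{\tilde m_j}\Big),\qquad \frac{l_{k_1}}{l_1}\ge d_0.$$

This gives (10) for $\Lambda_C$ large enough.

*Case 2: there is a first $k<k_1$ such that $x$ has no zero in $[t_k-K_1,t_k)$.* Redefine $t_{k+1}=t_k-K_1$. For $j<k$, Lemma A.2 gives $E_j^2\ge l_{j+1}/l_j$. By Sturm separation, each linear collision that starts in $[t_{k+1},t_k]$ ends in $[t_k,t_{k-1}]$. By (7), one of them has $E_k^2\ge K_1/l_k$. The product is at least $K_1/3$, which is (10).

Discard the collisions with $E_j<1$. Among the others, keep the best residue class of $j$ modulo 3, so that $\prod\sqrt{E_j}\ge2C$. The intervals of the retained collisions, extended to the right by $4d_0$, have disjoint interiors. They satisfy the geometric hypotheses of Lemma A.1 with $K_2=K_2(C)$.

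Now alternate Lemma 2.4 and Lemma A.1 from $a$ to $b$. All ages are at most $4(A+b-a)$, and each atom is counted at most twice. So the quantities $\vartheta$ sum to at most $10\xi_C$, and for small $\xi_C$ they cost at most a factor 2 in speed. The final age is at most $4(b-a)$. ∎

## Appendix B. Auxiliary proofs from Section 5

We choose constants in the following order.

1. $V_0=\varepsilon^2/2$, and $V_1>0$ with $17\varepsilon^{-4}V_1^{\varepsilon}\le\varepsilon$.
2. $R\ge2$ such that $\zeta:=e^{-R}\le V_1^4/3$.
3. $\eta$ such that $2k_0\eta\le\varepsilon^2V_1$ and $(1+\varepsilon)^{1-1/\eta}\le\delta\zeta^2/2$.
4. $\Lambda\geq 8/\eta$, large enough for Step 2 below.
5. $\Lambda'=2\Lambda/\zeta^2$, which exceeds $5/(\varepsilon V_1)$.
6. $\xi$, small enough in terms of all the above.

Let $\sigma$ be the end of the gap of epoch $i$, with $\sigma=\bar\sigma$ if $i=0$. Let $\sigma''$ be the end of the core of epoch $j$. An atom $s$ of that core has $\sigma''-s\le k_0\eta\,w(s)$. So (4) and (5) give

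$$Q(\sigma,\sigma'')\le S,\qquad h((\sigma,\sigma_j])\le S/\delta,\qquad S\ge\max\{\Lambda',\delta h_j\}. \tag{11}$$

**Step 1: creating the new front.** Suppose that, up to time $\sigma''$, the last link exerts a force in $[0,G]$ on $Y$. Suppose that $Y$ is convex and nondecreasing until then, that $Y(\sigma'')\le GS$, and that the net force on $Y$ is at least $(1-2\varepsilon)G$ in the core. Writing $w''=w(\sigma'')$, we get

$$Y'(\sigma'')\,w''\ge(1-5\varepsilon)Gh_j.$$

Seal the link at level $\ell'=Y(\sigma'')+G\le2GS$. Since links are nonincreasing in their second variable, $Y''\ge-\mu Y\nu$ from then on.

The gap has $\nu$-mass at most $2h_j/w''$. While $Y\le\ell'$ in the gap, its speed thus loses at most $4\mu GSh_j/w''\le\varepsilon Gh_j/w''$. So $Y$ reaches $\ell'$ within a time $2w''/h_j$. This happens before $\sigma_j$, because $h_j\ge8/\eta$.

At that moment we have a front of age at most $4Sw''/h_j$. Lemma 2.4, with $\vartheta\le10\mu S/\delta\le\varepsilon$, carries it to $\sigma_j$. The result satisfies

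$$D'\ge(1-8\varepsilon)Gh_j,\qquad \alpha'\le KS/h_j. \tag{12}$$

By (3) and (11), this proves case (b). We turn to case (a).

**Step 2: a heavy epoch comes soon.** Suppose some heavy $k\in(i,j]$ has $u(\sigma_k)\le u(\sigma_i)+2R$. Let $a\ge\sigma_i$ be the time $\eta/2$ before its core, measured in $u$. Carry the front to $a$ by Lemma 2.4.

On $[a,\sigma_k]$ we have $w\in[w(a)/3,w(a)]$. So the core has length between $\eta w(a)/3$ and $k_0\eta w(a)$. Its $\nu$-mass is at least $h_k/(2w(a))$, and its distance to $\{a,\sigma_k\}$ is at least $\eta w(a)/6$.

Cut the core into $q=\lfloor\sqrt{\eta h_k}/6\rfloor$ equal pieces. One piece $I$ satisfies

$$|I|\nu(I)\ge6,\qquad \operatorname{dist}(I,\{a,\sigma_k\})\ge q|I|/(6k_0).$$

The interval $(a,\sigma_k)$ contains at most $m_k\le h_k/\Lambda$ atoms. For $\Lambda$ large and $\xi$ small, Proposition 4.1 therefore applies with $C=2e^{2R}/\delta$. It gives a front at $\sigma_k$ of amplitude at least $D/\delta$ and relative level at most $12$.

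If $k=j$ we are done, since $h_j/S\le1/\delta$. Otherwise, replace $i$ by $k$, keep the same $S$, and repeat. After any number of repetitions, $\mu(1+\alpha)(h_i+S)\le26\xi$ and the amplitude has not decreased.

**Step 3: no heavy epoch comes soon.** Carry the front to $\sigma$ by Lemma 2.4. This keeps a fraction at least $1-2\varepsilon$ of its amplitude. By homogeneity, we compute as if $v\,w(\sigma)=1$.

Define $\sigma'$ by $w(\sigma')=\zeta w(\sigma)$. The core of epoch $j$ lies after $\sigma'$. Epochs that are not heavy contribute at most $\Lambda S/\Lambda'$ to the weight of $(\sigma,\sigma']$. At most one heavy epoch meets this interval, and by (4) it contributes at most $\zeta^2S/2$. Hence

$$h((\sigma,\sigma'])\le\zeta^2S,\qquad \nu((\sigma,\sigma'])\le\zeta Sv. \tag{13}$$

*The link.* Put $G=(1-6\varepsilon)/S$ and $r=\varepsilon V_1$. For small $\xi$ we have $\mu(\ell+2)\le\varepsilon V_1G$. For a parameter $z\in[\varepsilon,1]$, define

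$$U=X-\ell-z,\qquad V=V_0-Y,\qquad N=\sqrt{U_+^2+\frac{V_+^2}{1+\varepsilon}+r^2},\qquad \phi=G\,H(N+\varepsilon U),$$

where $H'(y)=\min\{1,y_+/r\}$.

This function is convex and nonincreasing in $Y$. Its gradient has Lipschitz constant at most $5G/r\le1$. For $X\le\ell$ and $Y=0$, the argument of $H$ is at most $V_0+r-\varepsilon^2\le0$. So $\phi$ is a link and can be attached at time $\sigma$.

We study the system

$$X''=-(\partial_X\phi+\mu X)\nu,\qquad Y''=(F-\mu Y)\nu,\qquad F=\frac{GH'\,V_+}{(1+\varepsilon)N}\in[0,G].$$

It describes the chain as long as $X\ge\ell$. In that range, $X\le\ell+1$ and the downward force on $X$ lies in $[0,(1+2\varepsilon)G]$.

*The interval $[\sigma,\sigma']$.* By (13), $X'\in[(1-2\zeta)v,v]$ and $|Y'|\le2\zeta v$. Hence $V\ge V_0/2$, and $N+\varepsilon U$ is increasing, so $H'$ is nondecreasing along the trajectory.

Whenever $V\ge V_1$ we have $F\ge GH'V_1/2$. By induction on the atoms,

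$$0\le Y\le GSH'\le H',\qquad \mu Y\le\varepsilon F. \tag{14}$$

Thus $Y$ is convex and nondecreasing. Both $X'(\sigma')w(\sigma')$ and $Y'(\sigma')w(\sigma')$ are at most $\zeta$.

*A comparison after $\sigma'$.* Call $[\sigma',\tau]\subset[\sigma',\sigma'']$ *good* if $U\ge0$ and $V\ge V_1$ throughout. On a good interval, $H'=1$, (14) persists, and $U$ and $V$ are concave.

Put $\lambda=G/N$ and $W=V^{1+\varepsilon}$. As measures,

$$U''\le-\lambda U\nu,\qquad W''\ge(1+\varepsilon)V^\varepsilon V''\ge-\lambda W\nu.$$

Therefore $U'W-UW'$ is nonincreasing. It is at most $3\zeta/w(\sigma')$ at $\sigma'$, and $W\ge V_1^2$. Integrating $(U/W)'$ gives

$$U/W\le(V_0/2)^{-2}+3\zeta/V_1^4\le17\varepsilon^{-4}.$$

By the choice of $V_1$,

$$\text{on a good interval,}\qquad V=V_1\ \Longrightarrow\ U\le\varepsilon V_1. \tag{15}$$

*The choice of $z$.* The quantity $\Theta(z)=\min_{[\sigma',\sigma'']}\min\{U,V-V_1\}$ is continuous in $z$, and $\Theta(1)\le0$.

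For $z=\varepsilon$, we have $U>0$ and $V>V_1$ at $\sigma'$. On any good interval, (11) gives

$$U\ge1-\zeta-(1+2\varepsilon)GS-\varepsilon\ge2\varepsilon.$$

By (15), neither constraint can become tight, so $\Theta(\varepsilon)>0$.

Choose $z$ with $\Theta(z)=0$. Then $[\sigma',\sigma'']$ is good, so the system describes the chain up to $\sigma''$. By concavity, one of the equalities $V(\sigma'')=V_1$, $U(\sigma'')=0$ or $U(\sigma')=0$ holds. In the last case $U\le\zeta$ throughout. In every case, $U(\sigma'')\le\varepsilon V_1$.

*The force in the core.* By (11), $-X'\le2/(\delta w)$. The core has $u$-length at most $k_0\eta$, so $U\le2\varepsilon V_1$ on it. Hence

$$N^2\le V^2\Big(5\varepsilon^2+\frac1{1+\varepsilon}\Big)\le V^2,$$

and $F\ge(1-\varepsilon)G$ in the core. Together with (14), this gives the hypotheses of Step 1.

By (12), the final amplitude is at least

$$(1-2\varepsilon)(1-6\varepsilon)(1-8\varepsilon)\,Dh_j/S\ge(1-\delta/2)\,Dh_j/S.$$

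This proves Proposition 5.1. ∎

## Appendix C. Auxiliary proofs from Section 6

*Proof of Lemma 6.1.* Write $p=p_\star$ in this proof. We first check that

$$(a+a')^p-a^p-a'^p\ge\frac{a^pa'^p}{(a+a')^p}\qquad(a,a'>0). \tag{16}$$

This is equivalent to $\Phi(x):=(1+x^p)(1+(1-x)^p)\le2$ on $[0,1/2]$. Equality holds at both ends, because $2^{-p}=\sqrt2-1$. The derivative $\Phi'$ has the sign of $\varphi(1-x)-\varphi(x)$, where $\varphi(x)=x+x^{1-p}$. This difference is concave on $(0,1/2]$ and vanishes at $1/2$. So $\Phi$ first decreases and then increases, which proves (16).

Call a block $(i,j]$ of indices *light* if $S_{ij}\le(\sum_{i<k\le j}c_k^{1/p})^p$. Singletons are light. Partition $\{1,\dots,J+1\}$ into as few light blocks as possible. Let $a_1,\dots,a_r$ be the sums of the $c_k^{1/p}$ over the blocks, and let $b_1,\dots,b_{r-1}$ be the weights $h_j$ at their junctions.

No union of two or more consecutive blocks is light. Hence, for every interval $I=\{s,\dots,s'\}$,

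$$\sum_{s\le t<s'}b_t\ \ge\ \Delta(I):=\Big(\sum_{t\in I}a_t\Big)^p-\sum_{t\in I}a_t^p. \tag{17}$$

Using the junctions as checkpoints gives $\Pi_0\le\prod a_t^p/\prod b_t$. It remains to show, by induction on $r$, that (17) implies

$$\prod b_t\ge\prod a_t^p\Big/\Big(\sum a_t\Big)^p.$$

The case $r=1$ is trivial. For $r\ge2$, take $b$ minimizing $\prod b_t$ under (17). Then some interval with at least two elements is tight.

If two intervals meet and are not nested, strict convexity of $x^p$ gives $\Delta(I\cup I')+\Delta(I\cap I')>\Delta(I)+\Delta(I')$. The left side of (17) satisfies the same relation with equality. So two tight intervals that meet are nested.

Let $I$ be a minimal tight interval with at least two elements. If it contained two junctions, these would appear in exactly the same tight constraints. Moving them by $+\theta$ and $-\theta$ would then be feasible for all small $|\theta|$, and one sign of $\theta$ would lower the product. Hence $I=\{t,t+1\}$ and $b_t=\Delta(I)$.

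Merge $a_t$ and $a_{t+1}$. The remaining junctions satisfy (17) for the merged sequence. The induction hypothesis and (16) conclude. ∎

*Proof of Lemma 6.2.* Put $q=p/p_\star>1$. Choose $\delta$ such that

$$\delta^{1/p}\le\tfrac14,\qquad \delta^{1/p_\star}4^q\sum_{r\ge1}r^{-q}\le\tfrac12.$$

Write $\mathcal N=2\sum_{k\le J}c_k^{1/p}$ and $c=c_{J+1}$. We argue by induction on $J$, the case $J=0$ being trivial. Suppose that $\Pi_\delta^{1/p}>\mathcal N+c^{1/p}$.

Fix $t>0$, and let $j_1<\dots<j_r$ be the indices with $h_j\ge t$. Assume $r\ge1$. Use them as checkpoints, and add optimal checkpoints between them.

The subproblem ending at $j_s$ has terminal constant $c_{j_s}+\delta h_{j_s}$. By induction, the $p$-th root of its cost is at most $n_s+(\delta h_{j_s})^{1/p}$, where $n_s=2\sum_{j_{s-1}<k\le j_s}c_k^{1/p}$. For the last subproblem, this root is at most $\mathcal N+c^{1/p}$. By the inequality of arithmetic and geometric means,

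$$1<\prod_{s=1}^r\frac{n_st^{-1/p}+\delta^{1/p}}{(1-\delta)^{1/p}}\le\Big(\frac{2\mathcal Nt^{-1/p}}r+\frac12\Big)^r.$$

Hence $r<4\mathcal Nt^{-1/p}$. In other words, the $r$-th largest weight is at most $(4\mathcal N/r)^p$. It follows that $\sum_k(\delta h_k)^{1/p_\star}\le\mathcal N^q/2$.

Now $\Pi_\delta$ equals $\Pi_0$ for the weights $(1-\delta)h_k$ and the constants $c_k+\delta h_k$. Lemma 6.1 gives

$$\Pi_\delta^{1/p_\star}\le(\mathcal N/2)^q+\mathcal N^q/2+c^{q/p}\le(\mathcal N+c^{1/p})^q,$$

a contradiction. ∎

*Proof of Lemma 6.4.* A coordinate $X$ that is followed by a link $\psi_G$ always satisfies $X''\ge-(G+\mu X)\nu$. If $X(s)\ge0$, $X'(s)\ge0$ and $Q(s,\tau)\le3M$, then

$$X(\tau)\ge X(s)-3M\big(G+\mu X(s)\big). \tag{18}$$

To see this, integrate from a point where $X$ attains its maximum on $[s,\tau]$, and use $3\mu M\le1$.

(a) Take the single link $\psi_G(X-Y-1/2)$ with $G=1/(100M)$. By (18), $X\ge0.94$ up to $b_3(-1)$, which gives (2).

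(b) Write $b_k=b_k(a)$. By (3), $Y$ is nondecreasing, $Y(b_1)\ge0.99GM$, and $Y$ rises by at least $0.99GM$ over $[b_1,b_2]$.

The atoms cut this interval into pieces numbered $k=0,1,\dots$ Since $\sum_ke^{-k/n}\le n+1\le0.99M$, on some piece $Y$ rises by at least $Ge^{-k/n}=:100G'$. Let $\ell'\ge G'M$ be the value of $Y$ at the left end of that piece, and let $a'$ be its midpoint. Then $Y(a')\ge\ell'+2G'$. Attach $\psi_{G'}(Y-Z-\ell')$.

Up to $b_3$, the net force on $Y$ is at least $0.98G$. So, for $\tau\in[a',b_3]$,

$$Y(\tau)-Y(a')\ge0.98G\big(Q(a,\tau)-Q(a,a')\big)\ge G'Q(a',\tau).$$

In particular, $Y(b_3)-Y(a')\ge0.98GM$. By (18), $Y$ then loses at most $0.06GM$ before time $b_3(a')$. What remains exceeds $3G'M$, which proves (2).

(c) Put $w=b-\sigma$, $G=D/(100M)$ and $s=\sigma+7w/8$. Then $\nu((\sigma,s])\le8M/w$ and $\mu(\ell+D)\le G$. Even with an added downward force of at most $G$, the speed of $X$ therefore stays in $[0.8v,v]$ up to time $s$.

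The interval $[\sigma+w/2,\sigma+3w/4]$ contains a piece of length $w/(4n+4)$ with no atom in its interior. Let $\ell'\ge0.4D\ge GM$ be the value of $X$ at its left end, and let $a$ be its midpoint. Then $X(a)\ge\ell'+2G$. Attach $\psi_G(X-Y-\ell')$.

For $\tau\in[a,s]$,

$$X(\tau)-X(a)\ge0.8v(\tau-a)\ge G\,Q(a,\tau).$$

In particular, $X(s)-X(a)\ge10GM$. By (18), at most $6GM$ is lost before time $b_3(a)$, which proves (2). ∎

## References

[1] J. M. Altschuler, P. A. Parrilo. Acceleration by stepsize hedging: multi-step descent and the silver stepsize schedule. *Journal of the ACM*, 2025.

[2] J. M. Altschuler, P. A. Parrilo. Acceleration by stepsize hedging: silver stepsize schedule for smooth convex optimization. *Mathematical Programming* 213, 2025.

[3] K. Fotopoulos, M. Helcig, K. Deck, J. Alsbach. Non-acceleration of the heavy-ball method in 1D. arXiv:2610.25104.

[4] B. Goujaud, A. Taylor, A. Dieuleveut. Provable non-accelerations of the heavy-ball method. *Mathematical Programming*, 2025. arXiv:2307.11291.

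[5] C. He, S. Zhang. Heavy-ball method under randomized schedules. arXiv:2609.09743.

[6] M. Hernanz. The optimal rate constant of heavy-ball momentum on smooth strongly convex functions. arXiv:2611.12310.

[7] Y. Jeong, Y. Hong. Silver rate is sharp for gradient descent. arXiv:2611.30100.

[8] Jung, Cho, Yun. Preprint on lower bounds for gradient descent with predetermined step-sizes, 2026. Cited as presented in [12, 17].

[9] L. Lessard, B. Recht, A. Packard. Analysis and design of optimization algorithms via integral quadratic constraints. *SIAM Journal on Optimization* 26, 2016.

[10] K. Liu, Y. Ye. Silver rate is (almost) optimal for gradient descent: the strongly convex case. arXiv:2609.26873.

[11] J. Ma, Y. Chen. A lower bound for stepsize-based acceleration of gradient descent. arXiv:2608.10418.

[12] J. Ma, J. Zhang. A lower bound for the heavy-ball method on smooth convex functions. arXiv:2609.08656.

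[13] Y. Nesterov. A method of solving a convex programming problem with convergence rate $O(1/k^2)$. *Soviet Mathematics Doklady* 27, 1983.

[14] D. Pasechnyuk-Vilensky, M. Takáč. Two answers on heavy-ball dynamics. arXiv:2610.09912.

[15] B. T. Polyak. Some methods of speeding up the convergence of iteration methods. *USSR Computational Mathematics and Mathematical Physics* 4, 1964.

[16] A. B. Taylor, J. M. Hendrickx, F. Glineur. Smooth strongly convex interpolation and exact worst-case performance of first-order methods. *Mathematical Programming* 161, 2017.

[17] Y. Ye, K. Liu. Silver rate is (almost) optimal for gradient descent. arXiv:2609.09152.
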